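\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\operatorname{D}^{\mathrm{b}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Stell}{Stell}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
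\DeclareMathOperator{\conv}{conv}

\title[Boxed Cones and Derived Categories]{Boxed Cones and the Derived Categories of Permutahedral and Stellahedral Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sanchez's theorem that the polytopes of Schubert matroids and Schubert delta matroids index full strongly exceptional collections of nef line bundles on the permutahedral, stellahedral, and type $B_n$ permutahedral varieties. One argument covers the three families, over any field. It uses only the polytopes obtained by intersecting a lattice box with a translated dual cone of the fan. The Schubert polytopes are the ones that fit in a unit cube, and their set differences are star-shaped. The larger ones are built from these by short exact sequences, and their line bundles exhaust the structure sheaves of the affine charts.
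\end{abstract}

\maketitle

\section{Introduction}

The derived category $\D(X)$ of a smooth projective variety over a field $\kk$ can sometimes be described by finitely many line bundles. A sequence of line bundles $(\cL_1,\ldots,\cL_\ell)$ is a \textbf{full strongly exceptional collection} if the following conditions hold:
\begin{itemize}
\item (Exceptionality) $\Hom(\cL_i,\cL_i)=\kk$, and $\Hom(\cL_i,\cL_j)=0$ when $i>j$.
\item (Strong Exceptionality) $\Ext^p(\cL_i,\cL_j)=0$ for all $i,j$ and all $p>0$.
\item (Fullness) The $\cL_i$ generate $\D(X)$ as a triangulated category.
\end{itemize}
In this situation $\D(X)$ is the derived category of modules over the \textbf{tilting algebra} $\operatorname{End}(\bigoplus_i \cL_i)$.

A smooth projective toric variety need not have such a collection, as Hille and Perling \cite{HP} showed in answer to a conjecture of King \cite{King}. For the permutahedral variety $\Perm_n$, Castravet and Tevelev \cite{CT} found a symmetric full exceptional collection of sheaves. Sanchez \cite{San} then found full strongly exceptional collections of line bundles on $\Perm_n$, on the stellahedral variety $\Stell_n$, and on the type $B_n$ permutahedral variety $\Perm_n^B$. The purpose of this paper is to prove Sanchez's theorem with textbook tools.

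\subsection{A Criterion in Terms of Boxed Cones}

Let $\Sigma$ be a smooth projective fan whose character lattice is a saturated sublattice of $\ZZ^n$. We write $\Def(\Sigma)$ for the set of lattice polytopes whose normal fan coarsens $\Sigma$, and $\cL_P$ for the nef line bundle of $P\in\Def(\Sigma)$ on $X_\Sigma$. Section \ref{sec:background} gives the precise conventions.

A \textbf{box} is a product $B=\prod_{i=1}^n[a_i,b_i]$ with integers $a_i\le b_i$. A \textbf{boxed cone} of $\Sigma$ is a non-empty polytope of the form
\[
B\cap(v+\sigma^\vee),
\]
where $B$ is a box, $v\in\ZZ^n$, and $\sigma$ is a maximal cone of $\Sigma$. A polytope is \textbf{small} if it lies in a translate of $[0,1]^n$. Here and below, translations are always by vectors of $\ZZ^n$.

\begin{maintheorem}\label{main:criterion}
Suppose that every boxed cone of $\Sigma$ belongs to $\Def(\Sigma)$. Choose one polytope from each translation class of small boxed cones, and list these as $P_1,\ldots,P_\ell$ so that the number of lattice points is non-decreasing. Then $(\cL_{P_1},\ldots,\cL_{P_\ell})$ is a full strongly exceptional collection for $\D(X_\Sigma)$.
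\end{maintheorem}

\subsection{The Three Permutahedral Families}

For the fans of our three varieties, the small boxed cones are the translates of the base polytopes $\BP(\Omega)$ of Schubert matroids, the independence polytopes $\IP(\Omega)$ of Schubert matroids, and the feasible polytopes $\FP(\Delta)$ of Schubert delta matroids, respectively. This yields the three main results of \cite[Section 1.3]{San}.

\begin{maintheorem}[Sanchez]\label{main:three}
Each of the following families, in any order for which the number of lattice points of the polytopes is non-decreasing, is a full strongly exceptional collection of nef line bundles.
\begin{enumerate}
\item On $\Perm_n$: the $\cL_{\BP(\Omega)}$, for $\Omega$ a loopless Schubert matroid on $[n]$.
\item On $\Stell_n$: the $\cL_{\IP(\Omega)}$, for $\Omega$ a Schubert matroid on $[n]$.
\item On $\Perm_n^B$: the $\cL_{\FP(\Delta)}$, for $\Delta$ a loopless Schubert delta matroid on $[n]$.
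\end{enumerate}
\end{maintheorem}

\subsection{Relation to Earlier Work}

The only earlier proof that we know is the one in \cite{San}. It obtains fullness by generating every nef line bundle. An arbitrary polytope of $\Def(\Sigma)$ is subdivided into matroid or delta matroid polytopes, and these are resolved by truncated Brianchon--Gram complexes. Exactness is established through CW posets and the coherent-constructible correspondence \cite{FLTZ}. This lifts to the derived category the valuative arguments of Derksen--Fink \cite{DF}, Eur--Huh--Larson \cite{EHL}, and Eur--Fink--Larson--Spink \cite{EFLS}.

Our main observation is that it is enough to generate the boxed cones. The polytopes $[-r,r]^n\cap\sigma^\vee$ exhaust $\sigma^\vee$, so an object orthogonal to their line bundles vanishes on the affine chart of $\sigma$. Moreover, cutting a boxed cone along a hyperplane $x_i=c$ gives boxed cones by definition, so repeated cutting ends at Schubert polytopes. General matroids never appear, and we need neither their subdivision theory nor the Brianchon--Gram complexes. Every exact sequence in the proof has three terms.

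For exceptionality, we follow \cite{San} in contracting set differences of polytopes. There this is done separately for each variety, by first removing translations through minors and then constructing a retraction; for $\Perm_n$ and $\Stell_n$ the retractions come from submodular optimization. Lemma \ref{lem:star} replaces all of these steps. Its second case is the straight-line contraction that Sanchez uses in type $B_n$ \cite[Section 7.3]{San}.

Several other ingredients are also known. The link between $\Ext$ groups and set differences is due to Altmann, Buczy\'nski, Kastner, and Winz \cite[Theorem III.6]{ABKW}; see also \cite{AP}. The sequence in Lemma \ref{lem:cut} is an inclusion-exclusion sequence of Altmann, Flatt, and Hille \cite{AFH}. The limit in Proposition \ref{prop:full} adapts the usual proof that the powers of an ample line bundle generate the derived category, as in \cite{Nee}. The description of Schubert polytopes as intersections of a cube with a cone comes from \cite{DF} and \cite[Section 2]{EFLS}, and the lemmas of Section \ref{sec:three} are known in substance from those papers and \cite{EHL}. We prove what we need of each of these directly. Beyond standard facts on toric varieties and sheaf cohomology, we rely only on the three classical theorems stated in the next section.

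\section{Notation and Background}\label{sec:background}

The field $\kk$ is arbitrary. We write $[n]=\{1,\ldots,n\}$ and $e_S=\sum_{i\in S}e_i$ for $S\subseteq[n]$.

\subsection{Toric Geometry}

We follow \cite{CLS}. Let $M\subseteq\ZZ^n$ be a saturated sublattice with dual lattice $N$. Let $\Sigma$ be a smooth projective fan in $N_\RR$, and put $X=X_\Sigma$. For $A\subseteq\RR^n$, let $\kk[A]$ be the span of the Laurent monomials $\chi^m$ with $m\in A\cap\ZZ^n$. A cone $\sigma\in\Sigma$ has a dual cone and an affine chart
\[
\sigma^\vee=\{x\in M_\RR \mid \langle x,u\rangle\ge0\text{ for all }u\in\sigma\},
\qquad U_\sigma=\operatorname{Spec}\kk[\sigma^\vee].
\]

Let $\Def(\Sigma)$ be the set of polytopes $P\subseteq\RR^n$ with vertices in $\ZZ^n$ such that, for each maximal cone $\sigma$, there is a vertex $p_\sigma$ of $P$ with
\begin{equation}\label{eq:vertex}
P\subseteq p_\sigma+\sigma^\vee .
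\end{equation}
These are the translates of the lattice polytopes in $M_\RR$ whose inner normal fan coarsens $\Sigma$. The nef line bundle $\cL_P$ is given on the maximal charts by
\begin{equation}\label{eq:sections}
\Gamma(U_\sigma,\cL_P)=\chi^{p_\sigma}\,\kk[\sigma^\vee]=\kk[P+\sigma^\vee].
\end{equation}
Thus $P\subseteq Q$ gives $\cL_P\subseteq\cL_Q$, and multiplication by $\chi^v$ gives $\cL_P\cong\cL_{P+v}$. When $P\subseteq M_\RR$, the support function of $\cL_P$ is $\psi_P(u)=\min_{x\in P}\langle x,u\rangle$.

\begin{theorem}[Demazure; see {\cite[Section 7]{Dan}}, {\cite[Section 9.1]{CLS}}]\label{thm:demazure}
If $D$ is a torus-invariant divisor on $X$ with support function $\psi$, then
\[
H^p(X,\cO(D))\cong\bigoplus_{m\in M}\widetilde H^{p-1}\bigl(\{u\in N_\RR\mid\langle m,u\rangle<\psi(u)\};\kk\bigr).
\]
Here the reduced cohomology of the empty set is $\kk$, placed in degree $-1$.
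\end{theorem}

For $P,Q\in\Def(\Sigma)$ contained in $M_\RR$, set
\[
V(P,Q)=\{u\in N_\RR\mid\psi_P(u)<\psi_Q(u)\}.
\]
This set is empty exactly when $P\subseteq Q$. Taking $\psi=\psi_Q-\psi_P$ in Theorem \ref{thm:demazure} gives
\begin{equation}\label{eq:ext}
\Ext^p(\cL_P,\cL_Q)\cong\bigoplus_{m\in M}\widetilde H^{p-1}\bigl(V(P+m,Q);\kk\bigr).
\end{equation}
In degree $0$ this is the familiar fact that $\Hom(\cL_P,\cL_Q)$ has as a basis the monomials $\chi^m$ with $P+m\subseteq Q$.

\subsection{Nerves and Exceptional Collections}

The \textbf{nerve} of a finite cover $(V_a)_{a\in A}$ is the simplicial complex whose faces are the sets $I\subseteq A$ with $\bigcap_{a\in I}V_a\neq\emptyset$.

\begin{theorem}[Nerve theorem; see {\cite[Corollary 4G.3]{Hat}}]\label{thm:nerve}
A finite union of open convex subsets of a Euclidean space is homotopy equivalent to the nerve of that cover.
\end{theorem}

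The subcategory generated by an exceptional collection is admissible. We use this in the following form.

\begin{theorem}[{Bondal \cite[Section 3]{Bon}}]\label{thm:bondal}
A strongly exceptional collection $(\cL_1,\ldots,\cL_\ell)$ on $X$ is full if the only $\cE\in\D(X)$ with $\Ext^p(\cE,\cL_i)=0$ for all $i$ and all $p\in\ZZ$ is $\cE=0$.
\end{theorem}

\section{Full Strongly Exceptional Collections from Boxed Cones}\label{sec:criterion}

In this section we assume that every boxed cone of $\Sigma$ lies in $\Def(\Sigma)$. Note that a translate of a boxed cone is a boxed cone.

\subsection{Small Boxed Cones are Exceptional}

We begin with the shape of the set differences.

\begin{lemma}\label{lem:star}
Let $P\in\Def(\Sigma)$ be small and let $Q=B\cap(v+\sigma^\vee)$ be a boxed cone. There is a vertex $z$ of $P$ such that, for every $x\in P\setminus Q$, the segment $[x,z]$ is disjoint from $Q$.
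\end{lemma}

\begin{proof}
Suppose first that $P\not\subseteq B$, and let $z$ be a vertex of $P$ outside $B=\prod_i[a_i,b_i]$. Say that $z_i\ge b_i+1$; the case $z_i\le a_i-1$ is symmetric. Since $P$ is small, every $x\in P$ has $x_i\ge b_i$. Hence every point of $[x,z]$ other than $x$ has $i$th coordinate greater than $b_i$, and so lies outside $Q$.

Suppose now that $P\subseteq B$, and let $z=p_\sigma$ be the vertex from \eqref{eq:vertex}. Let $x\in P$ and suppose that some $y\in[x,z]$ lies in $Q$. Then $x-y$ is a non-negative multiple of $x-z\in\sigma^\vee$, so $x\in y+\sigma^\vee\subseteq v+\sigma^\vee$. Since $x\in B$, this gives $x\in Q$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $P\in\Def(\Sigma)$ is small and $Q$ is a boxed cone, then $\Ext^p(\cL_P,\cL_Q)=0$ for all $p>0$.
\end{proposition}

\begin{proof}
Translate $P$ and $Q$ into $M_\RR$. Every $P+m$ is again small, so by \eqref{eq:ext} it is enough to show that $V(P,Q)$ is contractible whenever $P\not\subseteq Q$.

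The set $V(P,Q)$ is the union, over the vertices $a$ of $P$, of the open convex sets
\[
V_a=\{u\in N_\RR\mid\langle a,u\rangle<\langle q,u\rangle\text{ for every vertex $q$ of $Q$}\}.
\]
A non-empty set $I$ of vertices is a face of the nerve exactly when some linear functional strictly separates $\conv(I)$ from $Q$, that is, when $\conv(I)\cap Q=\emptyset$. Let $z$ be the vertex given by Lemma \ref{lem:star}. Since $P\setminus Q$ is non-empty, we have $z\notin Q$. If $\conv(I)$ misses $Q$, then so does $\conv(I\cup\{z\})$, which is the union of the segments $[x,z]$ for $x\in\conv(I)$. The nerve is therefore a cone with apex $z$, and Theorem \ref{thm:nerve} finishes the proof.
\end{proof}

\subsection{Small Boxed Cones Generate}

We need one kind of exact sequence.

\begin{lemma}\label{lem:cut}
Let $Q$ be a boxed cone that meets the hyperplane $x_i=c$, where $c\in\ZZ$. Let $Q^-$, $Q^0$, and $Q^+$ be the parts of $Q$ on which $x_i\le c$, $x_i=c$, and $x_i\ge c$. These are boxed cones, and there is an exact sequence
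\[
0\longrightarrow\cL_{Q^0}\longrightarrow\cL_{Q^-}\oplus\cL_{Q^+}\longrightarrow\cL_Q\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Each of the three polytopes is obtained from $Q$ by shrinking the box. The maps are $f\mapsto(f,-f)$ and $(f,g)\mapsto f+g$. By \eqref{eq:sections}, exactness on a maximal chart $U_\tau$ follows from the identities
\[
(Q^-+\tau^\vee)\cup(Q^++\tau^\vee)=Q+\tau^\vee,
\qquad
(Q^-+\tau^\vee)\cap(Q^++\tau^\vee)=Q^0+\tau^\vee .
\]
Only the inclusion $\subseteq$ in the second identity needs an argument. If $m$ lies in the intersection, then the convex set $Q\cap(m-\tau^\vee)$ has a point with $x_i\le c$ and a point with $x_i\ge c$. It therefore has a point with $x_i=c$, which means that $m\in Q^0+\tau^\vee$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $\cE\in\D(X)$. If $\Ext^\bullet(\cE,\cL_Q)=0$ for every small boxed cone $Q$, then $\cE=0$.
\end{proposition}

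\begin{proof}
We first extend the vanishing to all boxed cones $Q$, by induction on the number of lattice points. If the lattice polytope $Q$ is not small, then some integer $c$ lies strictly between the minimum and the maximum of some coordinate $x_i$ on $Q$. Each of $Q^-,Q^0,Q^+$ then omits a vertex of $Q$, so the inductive hypothesis and Lemma \ref{lem:cut} give $\Ext^\bullet(\cE,\cL_Q)=0$.

Now fix a maximal cone $\sigma$ and let $j\colon U_\sigma\hookrightarrow X$ be the inclusion, which is an affine morphism. Consider the increasing sequence of boxed cones $Q_r=[-r,r]^n\cap\sigma^\vee$ for $r\ge0$. For every maximal cone $\tau$,
\[
\bigcup_r\Gamma(U_\tau,\cL_{Q_r})=\kk[\sigma^\vee+\tau^\vee]=\kk[(\sigma\cap\tau)^\vee]=\Gamma(U_\sigma\cap U_\tau,\cO_X).
\]
In other words, $\bigcup_r\cL_{Q_r}=j_*\cO_{U_\sigma}$.

Since $X$ is smooth and projective, we may take $\cE$ to be a bounded complex of vector bundles, with dual $\cE^\vee$. The hypercohomology $H^p(X,\cE^\vee\otimes-)$ commutes with increasing unions of quasi-coherent sheaves, because it is computed by the \v{C}ech complex of a finite affine cover. Hence, for every $p$,
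\[
0=\varinjlim_r\Ext^p(\cE,\cL_{Q_r})=H^p(X,\cE^\vee\otimes j_*\cO_{U_\sigma})=H^p(U_\sigma,\cE^\vee|_{U_\sigma}).
\]
As $U_\sigma$ is affine, the complex $\cE^\vee$ is exact on $U_\sigma$. These charts cover $X$, so $\cE^\vee=0$ in $\D(X)$, and thus $\cE=0$.
\end{proof}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Theorem \ref{main:criterion}]
The list is finite, since $[0,1]^n$ contains finitely many lattice polytopes. The higher $\Ext$ groups vanish by Proposition \ref{prop:vanishing}, and $\Hom(\cL_{P_i},\cL_{P_i})=\kk$. If $i\neq j$ and $\Hom(\cL_{P_i},\cL_{P_j})\neq0$, then a translate of $P_i$ is properly contained in $P_j$. This translate omits a vertex of $P_j$, so $P_i$ has fewer lattice points than $P_j$, and $i<j$. The collection is therefore strongly exceptional. It is full by Proposition \ref{prop:full} and Theorem \ref{thm:bondal}.
\end{proof}

\section{The Permutahedral Varieties and Schubert Polytopes}\label{sec:three}

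It remains to check the hypothesis of Theorem \ref{main:criterion} for the three fans and to identify their small boxed cones. Write $s_j(x)=x_1+\cdots+x_j$.

\subsection{The Fans and Their Boxed Cones}

For $\Stell_n$ and $\Perm_n^B$, the character lattice is $M=\ZZ^n$. For $\Perm_n$ it is the root lattice $M=\ZZ^n\cap\{s_n=0\}$, and we describe a cone in $N_\RR=\RR^n/\RR e_{[n]}$ by its preimage in $\RR^n$. Let $W$ be the group of permutations of the coordinates for $\Perm_n$ and $\Stell_n$, and the group of signed permutations for $\Perm_n^B$. The three fans are smooth and projective (see \cite{EHL,EFLS}), and their maximal cones are the $W$-images of the following cones, where $0\le k\le n$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
 & \sigma & \sigma^\vee\\ \hline
\Perm_n & u_1\le\cdots\le u_n & s_j\le0\ (j<n),\ \ s_n=0\\
\Stell_n & u_1\le\cdots\le u_k\le0,\ \ u_j\ge0\ (j>k) & s_j\le0\ (j\le k),\ \ x_j\ge0\ (j>k)\\
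\Perm_n^B & u_1\le\cdots\le u_n\le0 & s_j\le0\ (j\le n)
\end{array}
\]
The group $W$ preserves boxes, boxed cones, and $\Def(\Sigma)$.

For $b,c\in\ZZ_{\ge0}^n$, define
\[
K(b,c)=\{x\in\RR^n\mid 0\le x_j\le b_j\text{ and }s_j(x)\le c_j\text{ for all }j\in[n]\}.
\]
This is a boxed cone for $\Perm_n^B$. Its \textbf{top face} is the face on which $s_n$ is largest. Translating the lowest corner of the box to the origin, we read off the following \textbf{normal form} from the table.
\begin{quote}
Up to $W$ and translation, every boxed cone for $\Stell_n$ or $\Perm_n^B$ is some $K(b,c)$, and every boxed cone for $\Perm_n$ is the top face of some $K(b,c)$.
\end{quote}
For $\Stell_n$, one first absorbs the inequalities $x_j\ge v_j$ with $j>k$ into the box, and then takes $c_j$ large enough to be redundant for $j>k$.

\begin{lemma}\label{lem:nef}
For each of the three fans, every boxed cone lies in $\Def(\Sigma)$.
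\end{lemma}

\begin{proof}
We may work with the normal form. The affine span of a face of $K=K(b,c)$ is defined by setting some coordinates and some of the sums $s_j$ equal to integers. Subtract consecutive sums and substitute the known coordinates. The resulting system prescribes an integer value of $\sum_{i\in A}x_i$ for each $A$ in a family of pairwise disjoint non-empty subsets of $[n]$. The direction space of its solution set is spanned by the $e_i$ with $i$ in none of these subsets and the $e_i-e_j$ with $i,j$ in the same subset. If the solution is unique, then the subsets are the $n$ singletons, and the solution is integral. So $K$ is a lattice polytope whose edges have directions $e_i$ or $e_i-e_j$. Only the directions $e_i-e_j$ occur in the top face.

Let $u$ lie in the interior of a maximal cone $\tau$, and let $F$ be the face of our boxed cone on which $u$ is smallest. Every edge of $F$ is perpendicular to $u$. We claim that $F$ has no edges. For $\Perm_n$ this holds because the coordinates of $u$ are distinct, and for $\Perm_n^B$ because they are distinct and non-zero. For $\Stell_n$, the coordinates of $u$ are non-zero and the negative ones are distinct, so an edge of $F$ would have direction $e_i-e_j$ with $u_i=u_j>0$. But $u_i>0$ forces $x_i=0$ on $F$, since replacing a coordinate by $0$ keeps a point in $K$. This proves the claim.

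Thus every $u$ in the interior of $\tau$ is minimized at a single vertex. This vertex is a locally constant function of $u$, hence constant on the interior of $\tau$. By continuity it minimizes every $u\in\tau$, which is \eqref{eq:vertex}.
\end{proof}

\subsection{Schubert Matroids and Schubert Delta Matroids}

For $S,T\subseteq[n]$, write $T\preceq S$ if $|T\cap[j]|\le|S\cap[j]|$ for every $j\in[n]$. The polytopes $\BP$, $\IP$, and $\FP$ are the convex hulls of the vectors $e_T$, as $T$ runs over the bases, the independent sets, and the feasible sets, respectively. A \textbf{loop} is an element lying in no basis, or in no feasible set.

\begin{definition}
Let $\Omega_S$ be the matroid whose bases are the sets $T\preceq S$ with $|T|=|S|$. The \textbf{Schubert matroids} are obtained from the $\Omega_S$ by permuting $[n]$.

Let $\Delta_S$ be the delta matroid whose feasible sets are all the sets $T\preceq S$. The \textbf{Schubert delta matroids} are those whose feasible polytope is the image of some $\FP(\Delta_S)$ under a symmetry of the cube $[0,1]^n$.
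\end{definition}

These are the definitions of \cite[Sections 5.1 and 7.2]{San}, with the Gale orders expressed by counting. For delta matroids we have reversed the order of $[n]$, which does not change the class.

\begin{lemma}\label{lem:schubert}
The small boxed cones for $\Perm_n$, $\Stell_n$, and $\Perm_n^B$ are, respectively, the translates of the polytopes $\BP(\Omega)$, $\IP(\Omega)$, and $\FP(\Delta)$, where $\Omega$ runs over the Schubert matroids and $\Delta$ over the Schubert delta matroids on $[n]$.
\end{lemma}

\begin{proof}
The independent sets of $\Omega_S$ are exactly the sets $T\preceq S$. Indeed, subsets of bases have this property. Conversely, let $T\preceq S$ with $|T|<|S|$, and let $i$ be the largest element of $[n]\setminus T$. For $j\ge i$,
\[
|(T\cup\{i\})\cap[j]|=|T|+1-(n-j)\le|S|-(n-j)\le|S\cap[j]|.
\]
So $T\cup\{i\}\preceq S$, and repeating this step extends $T$ to a basis.

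Now put $K_S=\{x\in[0,1]^n\mid s_j(x)\le s_j(e_S)\text{ for all }j\}$. This is a lattice polytope by Lemma \ref{lem:nef}, and its lattice points are the $e_T$ with $T\preceq S$. Therefore
\[
K_S=\FP(\Delta_S)=\IP(\Omega_S),
\qquad K_S\cap\{s_n=|S|\}=\BP(\Omega_S),
\]
and the latter is the top face of $K_S$. Each of these polytopes is $[0,1]^n\cap(e_S+\sigma^\vee)$ for the corresponding cone in the table, with $k=n$ for $\Stell_n$. Applying $W$ and translations, we see that all the listed polytopes are small boxed cones.

Conversely, the box of a small boxed cone can be shrunk to fit in a unit cube, so we can choose a normal form with $b\in\{0,1\}^n$. It suffices to show that $K=K(b,c)$ is then some $K_S$, up to a permutation of the coordinates. Let $Z=\{i\mid b_i=0\}$. Move the coordinates in $Z$ to the front, keeping the others in order. On the subspace where these coordinates vanish, the old sum $s_j$ equals the new sum $s_{|Z\cup[j]|}$. Inside $[0,1]^n$, that subspace is cut out by the new inequality $s_{|Z|}\le0$, with $s_0=0$. After changing $c$, we may thus assume that $b=(1,\ldots,1)$.

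By Lemma \ref{lem:nef} for $\Perm_n^B$ and \eqref{eq:vertex}, some vertex $e_S$ of $K$ maximizes all the $s_j$ at once. This gives $K\subseteq K_S$, and the inequalities $s_j(e_S)\le c_j$ give $K_S\subseteq K$.
\end{proof}

\subsection{The Full Strongly Exceptional Collections}

\begin{proof}[Proof of Theorem \ref{main:three}]
Theorem \ref{main:criterion} applies by Lemma \ref{lem:nef}. We must check that each list in Theorem \ref{main:three} contains exactly one member of every translation class in Lemma \ref{lem:schubert}.

Every coordinate has minimum $0$ on an independence polytope. Every coordinate has maximum $1$ on the base polytope of a loopless matroid and on the feasible polytope of a loopless delta matroid. So no two members of a list are translates of each other, and this settles (2).

For (3), if $i$ is a loop of $\Delta$, then the symmetry $x_i\mapsto1-x_i$ of the cube translates $\FP(\Delta)$ by $e_i$. Applying it for every loop gives a loopless Schubert delta matroid.

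For (1), it is enough to consider $\Omega_S$. Let $t\in\{0,\ldots,n\}$ be largest with $S\cap[t]=\emptyset$. Since $\{i\}\preceq S$ exactly when $i>t$, the set of loops is $[t]$. Form the Schubert matroid of $S\cup[t]$ with respect to the order $t+1<\cdots<n<1<\cdots<t$. Its bases have $|S|+t$ elements, at most $|S|$ of which lie outside $[t]$, so they all contain $[t]$. They are therefore the sets $T\cup[t]$ with $T$ a basis of $\Omega_S$. This matroid is loopless, and its base polytope is $\BP(\Omega_S)+e_{[t]}$.
\end{proof}

\begin{example}
For $\Stell_2$, the small boxed cones up to translation are a point, the segments $I_1=[0,e_1]$ and $I_2=[0,e_2]$, the triangle $A=\conv(0,e_1,e_2)$, and the square $[0,1]^2$. The triangle $2A$ is a boxed cone that is not small. Cutting it along $x_1=1$ gives a translate of $A$ and the trapezoid $R=A+I_2$, which we then cut along $x_2=1$. The two sequences from Lemma \ref{lem:cut} are
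\[
0\to\cL_{I_2}\to\cL_{R}\oplus\cL_{A}\to\cL_{2A}\to0,
\qquad
0\to\cL_{I_1}\to\cL_{[0,1]^2}\oplus\cL_{A}\to\cL_{R}\to0 .
\]
\end{example}

\subsection{Invariance and the Tilting Algebra}

Two further properties found in \cite{San} can be read off from this description. First, a signed permutation of the coordinates that preserves $M$ and $\Sigma$ permutes the small boxed cones. So each collection is $W$-invariant, and the collection on $\Perm_n$ is also invariant under $x\mapsto-x$. Second, by \eqref{eq:ext} the tilting algebra has a basis indexed by the inclusions $P_i+m\subseteq P_j$ with $m\in\ZZ^n$. The product of two composable basis elements is obtained by adding their translation vectors.

\end{document}
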